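\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[margin=0.85in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Open question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Binc}{B_{\mathrm{inc}}}
\newcommand{\thr}{\operatorname{thr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dom}{\trianglerighteq}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}

\title{Sharp dimension asymptotics for higher Bruhat orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the asymptotic Dushnik--Miller dimension of the inclusion order $\Binc(n,k)$ on higher Bruhat inversion sets in every fixed corank $c=n-k\ge3$: it is $(1+o(1))\,n^{c-2}/(c-1)!$. For $c=3,4$ this is the dimension of the higher Bruhat order itself. For fixed $k$, we place the dimension between $1+k^{-3}$ and $1+O(k^{-1/8})$ times $n^k/(k+1)!$, up to lower-order terms; the previous upper factor tended to $4$. Thus Poliakova's lower bound by Boolean intervals is asymptotically exact in every fixed corank. For fixed $k$ it is never asymptotically exact, but it becomes so as $k$ grows.
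\end{abstract}

\maketitle

\section*{Introduction}

The Dushnik--Miller dimension of a poset is the least number of chains into whose product it embeds \cite{DM}. The weak order on $S_n$ has dimension $n-1$ \cite{Flath,Reading}. It is the case $k=1$ of the higher Bruhat orders of Manin and Schechtman \cite{MS}, whose elements are the consistent families of $(k+1)$-subsets of $[n]$ \cite{Ziegler}. These families can be ordered by flips, which gives $B(n,k)$, or by inclusion, which gives $\Binc(n,k)$. The two orders coincide when $k\le2$ or $n-k\le4$ \cite{Ziegler,FW}.

The study of dimension for $k\ge2$ was begun by Poliakova \cite{Pol}. Enlarging Boolean intervals of Chau \cite{Chau}, and using the Tur\'an systems of Gao, Kuang, Pikhurko and Wang \cite{GKPW}, she proved
\[
\frac1n\binom n{k+1}\le\dim\Binc(n,k)\le\frac4{k+2}\binom nk .
\]
For fixed $k$ the two sides differ by a factor of about $4$, and she expected the truth to lie nearer to the left. For fixed corank $n-k$ they differ by a factor of order $n$. We prove that, as $n\to\infty$,
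\[
\dim\Binc(n,n-c)\sim\frac{n^{c-2}}{(c-1)!}\qquad\text{for every fixed }c\ge3,
\]
and
\[
1+k^{-3}-o(1)\le\frac{\dim\Binc(n,k)}{n^k/(k+1)!}\le1+O(k^{-1/8})+o(1)\qquad\text{for every fixed }k\ge2.
\]
In particular, $\dim B(n,n-3)\sim n/2$ and $\dim B(n,n-4)\sim n^2/6$.

For the upper bounds, we record each failure of inclusion by a sign vector, and we find a condition under which many sign vectors can share one coordinate. The coordinates of \cite{Pol} keep $k$ elements fixed and let one more move, so choosing few of them is a Tur\'an problem. We allow the fixed elements to drift slightly. Their exact positions then carry information about the moving element, and this lets different coordinates avoid doing the same work twice. In fixed corank this idea suffices, and it uses fewer coordinates than any Tur\'an system could (Remark~\ref{rem:decaen}).

For fixed $k$, drifting handles only those sign vectors that nearly alternate from one zero to the next. A second construction covers all the others at negligible cost. Tur\'an systems are needed only for a small leftover, so their constant does not affect the leading term.

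We do not find the exact leading coefficient for any fixed $k\ge2$. We also make no claim about the flip order in the cases where it differs from inclusion.

\section{Preliminaries}

Throughout, $k\ge2$ and $n\ge k+1$. We write $A+u$ for $A\cup\{u\}$ and $A-u$ for $A\setminus\{u\}$. The \emph{span} of $A$ is $\max A-\min A$.

\begin{definition}
For $X\subseteq\binom{[n]}{k+1}$, put $\chi_X(F)=1$ if $F\in X$ and $\chi_X(F)=-1$ otherwise. The \emph{packet} of a $(k+2)$-set $M$ consists of the sets $M-u$, ordered by decreasing $u$. The family $X$ is \emph{consistent} if $\chi_X$ changes sign at most once along every packet. The poset $\Binc(n,k)$ consists of the consistent families, ordered by inclusion.
\end{definition}

Equivalently, for all $u<v<w$ in a $(k+2)$-set $M$,
\begin{equation}\label{eq:between}
\chi_X(M-u)=\chi_X(M-w)\quad\Longrightarrow\quad\chi_X(M-v)=\chi_X(M-u).
\end{equation}

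A \emph{coordinate} is an order-preserving map $f$ from $\Binc(n,k)$ to a chain. It \emph{detects} a pair $X\nsubseteq Y$ if $f(X)>f(Y)$. The dimension is the least number of coordinates that together detect all such pairs.

Let $T(n,r+1,r)$ be the least size of a \emph{Tur\'an system}, that is, a family of $r$-subsets of $[n]$ such that every $(r+1)$-subset contains a member. The following bound improves the constant of Pikhurko \cite{Pikhurko}.

\begin{theorem}[{\cite[Theorem~1.1]{GKPW}}]\label{thm:turan}
For $n>r\ge3$, we have $T(n,r+1,r)\le\frac4{r+2}\binom nr$.
\end{theorem}

\section{Standard examples and coordinates}

\subsection{Lower bounds via short spans}

The case $m=n$ of the next proposition is the bound of \cite[Proposition~2]{Pol}, which uses the codes of Graham and Sloane \cite{GS}. For fixed $k$, a slightly smaller modulus does better.

\begin{proposition}\label{prop:lower}
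For $1\le m\le n$, the dimension of $\Binc(n,k)$ is at least $1/m$ times the number of $(k+1)$-sets of span less than $m$. In particular, it is at least $\frac1n\binom n{k+1}$, and for fixed $k$ it is at least $(1+k^{-3})\,n^k/(k+1)!-O_k(n^{k-1})$.
\end{proposition}

\begin{proof}
Write $\Sigma(F)$ for the sum of the elements of $F$. Choose an integer $\gamma$ such that $S=\{F:\Sigma(F)\equiv\gamma\pmod m\}$ contains at least a fraction $1/m$ of the sets of span less than $m$. Let $U$ consist of the sets $F\notin S$ for which $\lfloor(\Sigma(F)-\gamma)/m\rfloor$ is even, and let $U'$ consist of the remaining sets outside $S$. Within an interval of at most $m$ points, the sums along a packet increase strictly and differ by less than $m$. So, for every $E\subseteq S$, both $U\cup E$ and $U'\cup E$ are consistent on such an interval.

For $A\in S$ of span less than $m$, put $I_A=[\min A,\max A]$ and
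\[
X_A=\{F\in U:F\subseteq I_A\}\cup\{A\},\qquad
Y_A=\tbinom{[n]}{k+1}\setminus\bigl(\{F\in U':F\subseteq I_A\}\cup\{A\}\bigr).
\]
These families are consistent, since a packet not lying inside $I_A$ has at most one member inside it, and that member is first or last. We have $X_A\nsubseteq Y_A$, while $X_A\subseteq Y_{A'}$ for $A\ne A'$. Hence no coordinate detects two of the pairs $(X_A,Y_A)$.

For $m=\lfloor\theta n\rfloor$, the resulting bound is $\bigl((k+1)\theta^{k-1}-k\theta^k\bigr)n^k/(k+1)!-O_k(n^{k-1})$. At $\theta=1-k^{-2}$ the factor in brackets equals $(1+k^{-1})(1-k^{-2})^{k-1}$, which is at least $1+k^{-3}$ by Bernoulli's inequality.
\end{proof}

\subsection{Faces and threads}

For a consistent family $X$ and a $k$-set $Q$, define $s_{X,Q}\colon[n]\to\{-1,0,1\}$ to be zero on $Q$ and
\[
s_{X,Q}(u)=(-1)^{|\{q\in Q:\,q<u\}|}\,\chi_X(Q+u)\qquad(u\notin Q).
\]
These sign vectors describe the cubes of the cubillage associated with $X$. The following lemma is a form of the separation property of cubillages \cite{GP,DKK}; we include a direct proof.

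\begin{lemma}\label{lem:force}
Let $F=\{f_0<\dots<f_k\}$ and $\varepsilon=\pm1$. If $\varepsilon(-1)^is_{X,Q}(f_i)\ge0$ for all $i$, then $\chi_X(F)=\varepsilon$.
\end{lemma}

\begin{proof}
We use induction on $|F\setminus Q|$, for both values of $\varepsilon$ at once. If $|F\setminus Q|=1$, the statement is the definition of $s_{X,Q}$. Otherwise choose $q\in Q\setminus F$ and put $M=F+q$. The hypothesis concerns only the points of $F\setminus Q$ and the parities of their ranks in $F$. Replacing a point $u$ by $q$ changes this parity exactly for the points between $u$ and $q$.

If $F\setminus Q$ has points on both sides of $q$, let $u<q<w$ be the nearest ones. Both $M-u$ and $M-w$ satisfy the hypothesis with $\varepsilon$, so $\chi_X(M-q)=\varepsilon$ by induction and \eqref{eq:between}.

If $F\setminus Q$ lies on one side of $q$, let $u$ be its nearest point to $q$ and $w$ its farthest. Then $M-u$ satisfies the hypothesis with $\varepsilon$, and $M-w$ satisfies it with $-\varepsilon$. Since $u$ lies between $q$ and $w$, induction and \eqref{eq:between} again give $\chi_X(M-q)=\varepsilon$.
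\end{proof}

Next we need the minimal-span argument of \cite[Lemma~5]{Pol}.

\begin{lemma}\label{lem:witness}
Let $X\nsubseteq Y$ be consistent, let $A=\{a_0<\dots<a_k\}\in X\setminus Y$ have minimal span, and put $Q=A-a_0$. Then $s_{X,Q}$ and $s_{Y,Q}$ agree on the open interval $(a_0,a_k)$.
\end{lemma}

\begin{proof}
Let $u\in(a_0,a_k)\setminus A$ and $M=A+u$. The set $Q+u=M-a_0$ has smaller span than $A$, so it is not in $X\setminus Y$. Suppose that it is in $Y\setminus X$. Applying \eqref{eq:between} to $a_0<u<a_k$, for $X$ and for $Y$, gives $M-a_k\in X\setminus Y$. This set also has smaller span than $A$, a contradiction.
\end{proof}

\begin{definition}
A \emph{$d$-face} on $[N]$ is a vector $s\in\{-1,0,1\}^N$ with exactly $d$ zeros. For $d$-faces $s,s'$, write $s\dom s'$ if there are positions $f_1<\dots<f_d$ such that
\[
(-1)^is(f_i)\ge0\ge(-1)^is'(f_i)\qquad(1\le i\le d).
\]
A \emph{thread} is a set of $d$-faces with a total order in which $s\ge s'$ implies $s\dom s'$. Let $\thr_d(N)$ be the least number of threads that cover all $d$-faces on $[N]$.
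\end{definition}

Whenever we order faces by a numerical quantity, ties are broken arbitrarily.

\begin{proposition}\label{prop:threads}
We have $\dim\Binc(n,k)\le\sum_{1\le a<b\le n}\thr_{k-1}(b-a-1)$.
\end{proposition}

\begin{proof}
For each pair $X\nsubseteq Y$, fix $A$ as in Lemma~\ref{lem:witness}. Call $a_0,a_k$ the \emph{ends} of the pair. Call the common restriction in that lemma its \emph{face}; it has $k-1$ zeros.

Suppose that $(X,Y)$ and $(X',Y')$ have the same ends and that their faces satisfy $s\dom s'$. Add the two ends to the positions $f_1,\dots,f_{k-1}$ to form a set $F$. We have $s_{X,Q}(a_0)=1$ and $s_{Y',Q'}(a_0)=-1$, and both vectors vanish at $a_k$. Lemma~\ref{lem:force} therefore gives $F\in X\setminus Y'$, so $X\nsubseteq Y'$.

Now fix ends $a<b$ and a thread $\cC$ on the interval $(a,b)$. For consistent $Z$, let $f(Z)$ be the largest member of $\cC$ that is the face of a pair $(X,Y)$ with these ends and with $X\subseteq Z$. Put $f(Z)=-\infty$ if there is none. This is a coordinate. If $(X',Y')$ has these ends and has face $s'\in\cC$, then $f(X')\ge s'$, while $f(Y')<s'$ by the previous paragraph. So $f$ detects $(X',Y')$.
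\end{proof}

\section{Fixed corank}

\begin{theorem}\label{thm:corank}
For every fixed $c\ge3$,
\[
\dim\Binc(n,n-c)=\frac{n^{c-2}}{(c-1)!}+O_c(n^{c-5/2}).
\]
\end{theorem}

In this regime faces have few nonzero entries, which we call \emph{holes}. Throughout the section, faces on $[N]$ have $h$ holes and $N-h$ zeros.

\subsection{Holes and their directions}

If $u$ is the $j$-th hole of $s$ from the left, its \emph{direction} is $\sigma(u)=(-1)^{u-j}s(u)$. A face is determined by its holes and their directions, and the directions are arbitrary.

\begin{lemma}\label{lem:holes}
Let $I_1<\dots<I_{h-1}$ be disjoint intervals in $[N]$. Suppose that $s$ has one hole $g_j$ in each $I_j$ and one hole $x$ outside them, and put $\tau_j=\sigma(g_j)\sgn(g_j-x)$. Let $s'$ be another such face, with primed data. Suppose that some $z\in[N]$ outside the intervals satisfies
\[
\sigma(x)(x-z)\ge0\ge\sigma'(x')(x'-z)
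\]
and
\[
\tau_j\sgn(g_j-z)\,(g_j-g_j')\ge0\quad\text{whenever }\tau_j=\tau'_j.
\]
Then $s\dom s'$.
\end{lemma}

\begin{proof}
Put $\varepsilon_j=\tau_j\sgn(g_j-z)$ and $\varepsilon_j'=\tau'_j\sgn(g_j-z)$. Choose $z_j\in\{g_j,g_j'\}$ with
\[
\varepsilon_j(g_j-z_j)\ge0\ge\varepsilon'_j(g'_j-z_j).
\]
If $\tau_j=\tau_j'$, then $z_j=g_j$ works by hypothesis. Otherwise the smaller or the larger of the two points works, according to the sign of $\varepsilon_j$.

We take for $f_1<\dots<f_{N-h}$ the complement of $Z=\{z,z_1,\dots,z_{h-1}\}$. If $f_i$ is the $l$-th hole of $s$, then
\[
(-1)^is(f_i)=(-1)^{l+|\{y\in Z:\,y<f_i\}|}\,\sigma(f_i).
\]
For $f_i=x$ this equals $\sigma(x)\sgn(x-z)$. For $f_i=g_j$ it equals $\sigma(g_j)\sgn(g_j-x)\sgn(g_j-z)\sgn(g_j-z_j)$, that is, $\varepsilon_j\sgn(g_j-z_j)$. Both values are positive. The same computation gives negative values at the holes of $s'$.
\end{proof}

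On faces of this form, the \emph{standard order} first lists those with $\sigma(x)=1$, by increasing $x$, and then those with $\sigma(x)=-1$, by decreasing $x$.

\begin{corollary}\label{cor:line}
The faces that have holes at $h-1$ prescribed positions form a thread. We call it a \emph{line}.
\end{corollary}

\begin{proof}
Use singleton intervals and the standard order. For $s\ge s'$, take $z=x$ if $\sigma(x)=\sigma'(x')$, and $z=\max(x,x')$ otherwise.
\end{proof}

\begin{remark}\label{rem:decaen}
Lines cover all faces exactly when their prescribed sets form a Tur\'an system. By de Caen's bound \cite{deCaen}, for $h\ge2$ this takes at least $(\frac1{h-1}-o(1))\binom N{h-1}$ lines. We shall use only $(\frac1h+o(1))\binom N{h-1}$ threads.
\end{remark}

\subsection{Two holes}

\begin{lemma}\label{lem:two}
We have $\thr_{N-2}(N)\le\lceil N/2\rceil$.
\end{lemma}

\begin{proof}
Give each hole $u$ the colour $(-1)^us(u)$. Let $R$ be the set of negative holes of $s$ and positive holes of $s'$. Taking the $f_i$ to be all positions but two shows that $s\dom s'$ if $|R|\le1$. It also shows that $s\dom s'$ if $|R|=2$ and no hole lies strictly between the points of $R$.

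Put $N'=2\lceil N/2\rceil$. For $1\le p\le N'/2$, take the following faces with holes $u<v$, listed from the bottom of the order to the top.
\[
\begin{array}{c|l|l}
\text{colours}&\text{condition}&\text{ordered by}\\\hline
(-,-)&u+v\equiv2p\text{ or }2p+1\pmod{N'}&\text{decreasing }v-u\\
(+,-)&v-u\in\{2p-1,\,2p\}&\text{decreasing }u+v\\
(-,+)&v-u\in\{N'+1-2p,\,N'+2-2p\}&\text{increasing }u+v\\
(+,+)&u+v\equiv2p\text{ or }2p+1\pmod{N'}&\text{increasing }v-u
\end{array}
\]
Every face occurs for some $p$. It remains to check that $s\ge s'$ implies $s\dom s'$.

Two pairs in the first row never cross, because $u<u'<v<v'$ gives $2\le(u'+v')-(u+v)\le N-2$. So the longer pair has no hole strictly inside the shorter one, as required. The last row is treated in the same way.

In the second row, $s\ge s'$ gives $u\le u'$ and $v\le v'$, so no hole lies strictly between $v$ and $u'$. In the third row it gives $u\ge u'$ and $v\ge v'$, so no hole lies strictly between $u$ and $v'$.

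If $s$ is in the third row and $s'$ in the second, their lengths add up to at least $N$. Then $[u,v]$ meets $[u',v']$, and no hole lies strictly between $u$ and $u'$. In all remaining comparisons, $|R|\le1$.
\end{proof}

\subsection{Drifting lines}

Let $h\ge3$ and $L=\lceil\sqrt N\rceil$. We first select one hole in every face. Given holes $x_1<\dots<x_h$, put $e=1$ if $\lfloor x_h/L\rfloor$ is even and $e=2$ otherwise. Let $\rho\in[h]$ be congruent to $x_e$ modulo $h$. Select $x_\rho$ if $\rho\ge3$, and select $x_{3-e}$ if $\rho\le2$.

Say that the $i$-th hole $x$ lies in \emph{sector} $t=i$ if $i<h$, and in sector $t=h+\lfloor x/L\rfloor$ if $i=h$. The sectors have \emph{moduli} $m_t=2Lh$ for $t<h$, and $m_t=h$ for $h\le t\le h+\lfloor N/L\rfloor$. Let $\Lambda=O_h(\sqrt N)$ be the sum of all the moduli.

Whether a hole in sector $t$ is selected depends only on the increasing vector $g=(g_1,\dots,g_{h-1})$ of the other holes. With congruences taken modulo $h$, the conditions are:
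\[
\begin{array}{c|l}
t=1&\lfloor g_{h-1}/L\rfloor\text{ is odd, and }g_1\equiv1\text{ or }2\\
t=2&\lfloor g_{h-1}/L\rfloor\text{ is even, and }g_1\equiv1\text{ or }2\\
3\le t<h&g_e\equiv t,\text{ where }e\text{ is determined by }g_{h-1}\\
t\ge h&g_e\equiv0,\text{ where }e\text{ is determined by }t.
\end{array}
\]
Each condition defines a subset $S_t$ of $(\mathbb Z/m_t)^{h-1}$ of density exactly $1/h$. We can therefore fix a bijection
\[
\psi_t\colon\{b\in(\mathbb Z/m_t)^{h-1}:b_1\equiv0\ (\mathrm{mod}\ h)\}\longrightarrow S_t.
\]

\begin{definition}\label{def:drift}
A \emph{base} is an integer vector $b_1<\dots<b_{h-1}$ such that $h$ divides $b_1$ and the intervals $I_j=[b_j-2\Lambda,b_j+2\Lambda]$ are disjoint subsets of $[N-1]$. Consider a face with one hole $g_j$ in each $I_j$ and one hole $x$ outside them, in sector $t$. Let $K$ be the sum of the moduli of the sectors before $t$ if $\sigma(x)=1$, and of the sectors after $t$ if $\sigma(x)=-1$. The face belongs to $\cC(b)$ if $g\equiv\psi_t(b)\pmod{m_t}$ and, for every $j$,
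\begin{equation}\label{eq:drift}
g_j=b_j+\tau_j\,\sigma(x)\,\Lambda+\sigma(g_j)\,\delta_j\qquad\text{with}\quad K\le\delta_j<K+m_t.
\end{equation}
Here $\tau_j$ is as in Lemma~\ref{lem:holes}. Note that $0\le\delta_j<\Lambda$.
\end{definition}

\begin{lemma}\label{lem:drift}
With the standard order, $\cC(b)$ is a thread.
\end{lemma}

\begin{proof}
Let $s\ge s'$. We apply Lemma~\ref{lem:holes}, so we consider only indices $j$ with $\tau_j=\tau'_j$.

If $\sigma(x)=-1$ and $\sigma'(x')=1$, take $z=N$. We need $\tau_j(g_j-g_j')\le0$. This holds because \eqref{eq:drift} gives $\tau_j(g_j-g'_j)\le-2\Lambda+\delta_j+\delta_j'$.

If $\sigma(x)=\sigma'(x')$, take $z=x$. We need the quantity
\[
\sigma(g_j)(g_j-g_j')=\delta_j-\sigma(g_j)\sigma'(g'_j)\,\delta'_j
\]
to be nonnegative. This is clear if the two directions differ, so suppose that they agree. If $x$ and $x'$ lie in different sectors, then $\delta_j>\delta_j'$ by the choice of $K$. If they lie in the same sector $t$, then $\delta_j\equiv\delta'_j\pmod{m_t}$, and hence $\delta_j=\delta'_j$.
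\end{proof}

\begin{proposition}\label{prop:holes}
For fixed $h\ge2$, we have $\thr_{N-h}(N)\le N^{h-1}/h!+O_h(N^{h-3/2})$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:two}, we may assume that $h\ge3$. Consider a face whose holes are more than $9\Lambda$ away from each other and from $1$ and $N$. Let $x$ be its selected hole, in sector $t$, so that $g\in S_t$ modulo $m_t$. There is a unique integer vector $b$ in the residue class $\psi_t^{-1}(g)$ that satisfies \eqref{eq:drift}. Since $|b_j-g_j|<2\Lambda$, this vector is a base, its intervals avoid $x$, and the face lies in $\cC(b)$. The number of bases is at most $N^{h-1}/h!+O_h(N^{h-2})$.

Every other face has two close holes or a hole close to an end. As $h\ge3$, it lies on a line whose prescribed positions have the same property. There are $O_h(\Lambda N^{h-2})$ such lines.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:corank}]
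Proposition~\ref{prop:lower} gives the lower bound $\frac1n\binom n{c-1}$. For the upper bound, apply Proposition~\ref{prop:threads} with $k=n-c$. The term with $(a,b)=(1,n)$ concerns faces with $h=c-1$ holes, and Proposition~\ref{prop:holes} bounds it. There are $O_c(1)$ other nonzero terms, and their faces have at most $c-2$ holes. By Corollary~\ref{cor:line}, they contribute $O_c(n^{c-3})$.
\end{proof}

\section{Fixed $k$}

\begin{theorem}\label{thm:rank}
There is an absolute constant $C$ such that, for every fixed $k\ge2$,
\[
(1+k^{-3})\frac{n^k}{(k+1)!}-O_k(n^{k-1})\le\dim\Binc(n,k)\le(1+Ck^{-1/8})\frac{n^k}{(k+1)!}+O_k(n^{k-1}).
\]
\end{theorem}

We shall cover the $d$-faces on $[N]$ by about $\cN/d$ threads, where $\cN=N^{d-1}/(d-1)!$. Throughout the section, $d$ is large, $N$ is large in terms of $d$, and implied constants without a subscript are absolute.

\subsection{Blocks and defects}

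\begin{lemma}\label{lem:count}
Let $s,s'$ be faces and let $R$ be a set of positions.
\begin{enumerate}
\item If more points of $R$ have $s\ge0$ than have $s'>0$, then $s(u)\ge0\ge s'(u)$ for some $u\in R$.
\item Let $e\colon R\to\{\pm1\}$. If $s$ has a zero in $R$ and $\sum_Res\ge\sum_Res'$, then $e(u)s(u)\ge0\ge e(u)s'(u)$ for some $u\in R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is immediate. If (2) fails, then at each point of $R$ either $es=-1$ or $es'=1$. Hence $es\le es'$ on $R$, with strict inequality at a zero of $s$, a contradiction.
\end{proof}

In particular, the faces that vanish on a given $(d-1)$-set $T$ form a thread. To see this, apply (2) with $R=[N]\setminus T$ and $e(u)=(-1)^{1+|\{t\in T:\,t<u\}|}$, and order the faces by $\sum_Res$. We call this thread the \emph{star} of $T$. Stars are the counterpart of the long coordinates of \cite{Pol}.

Put
\[
J=\lceil d^{5/4}\rceil,\qquad\beta=d^3,\qquad\mu=J\beta,\qquad V=\lceil d^{3/4}\rceil.
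\]
The number $\thr_d(N)$ is nondecreasing in $N$: we can append entries $1$ to all faces, and the new positions cannot be used in the definition of $\dom$. So we may assume that $N=2q\mu$ for an integer $q$. Cut $[N]$ into $\mu$ consecutive \emph{blocks} of length $2q$, and group these into $J$ \emph{bins} of $\beta$ consecutive blocks.

Call two consecutive zeros of a face \emph{close} if their distance is at most $3N/J$. A face is \emph{regular} if its zeros lie in distinct blocks and it has at most $20V$ close pairs.

\begin{lemma}\label{lem:irregular}
The faces that are not regular can be covered by $O(d^{-2}\cN)$ threads.
\end{lemma}

\begin{proof}
Put $l=20V$. Such a face lies in the star of a set $T$ that has two points in one block or has at least $l$ close pairs. There are at most $d^2\mu^{-1}\cN$ sets of the first kind. The number of sets of the second kind is at most
\[
\binom dl\Bigl(\frac{3N}J\Bigr)^{l}\frac{N^{d-1-l}}{(d-1-l)!}\le\Bigl(\frac{3\mathrm{e}d^2}{lJ}\Bigr)^{l}\cN\le2^{-l}\cN.\qedhere
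\]
\end{proof}

Now consider a regular face. The \emph{level} $\ell_b$ of a block $b$ is the number of its entries equal to $1$. The \emph{sign} of the block is $w_b=1$ if $\ell_b\ge q$, and $w_b=-1$ otherwise. The sign $W_j$ of bin $j$ is the majority sign of its blocks, with ties resolved as $1$.

A zero in bin $j$ is \emph{isolated} if $1<j<J$ and no other zero lies in bins $j-2,\dots,j+2$. At most $40V+2$ zeros are not isolated. An isolated zero is \emph{crossing} if $W_{j-1}\ne W_{j+1}$.

\begin{definition}
A \emph{defect} of a regular face is a pair of bins of one of two types:
\begin{enumerate}
\item two adjacent bins with opposite signs, both free of zeros and both before the last zero;
\item the two bins next to the bin of an isolated zero that is neither crossing nor last.
\end{enumerate}
A regular face is \emph{quiet} if it has fewer than $4V$ defects, and \emph{noisy} otherwise.
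\end{definition}

\subsection{Quiet faces}

Here the drifting quantity is the level of the block of the first zero. It can be made to follow an arbitrary function of the later block signs.

\begin{lemma}\label{lem:memory}
Let $T=\{t_1<\dots<t_{d-1}\}$ be a set of blocks, let $D\ge1$, and let $\varphi$ be any function from sign words $w=(w_b)_{b>t_1}$ to $\mathbb Z/D$. Consider the faces that have one zero in each block of $T$, have one more zero in another block after $t_1$, and satisfy $\ell_{t_1}\equiv\varphi(w)\pmod D$. They can be covered by $(2q)^{d-2}(2q/D+\mu+1)$ threads.
\end{lemma}

\begin{proof}
Call a block $b>t_1$ \emph{free} if $b\notin T$, and put $e_b=(-1)^{1+|\{i:\,t_i<b\}|}$. Let $\nu$ be the number of free blocks with $w_b=e_b$. Classify the faces by the levels $\ell_{t_2},\dots,\ell_{t_{d-1}}$ and by the integer $\lfloor\ell_{t_1}/D\rfloor+\nu$. The number of classes is within the stated bound. Order each class by decreasing $\ell_{t_1}$, and then by increasing $\sum_{b\text{ free}}e_b\sum_{u\in b}s(u)$.

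Let $s\ge s'$ be in one class. We claim that some point $u$ of a free block $b$ satisfies $e_bs(u)\ge0\ge e_bs'(u)$. If $\ell_{t_1}=\ell'_{t_1}$, this is Lemma~\ref{lem:count}(2). Otherwise $\ell_{t_1}<\ell'_{t_1}$, and so $\nu\ge\nu'$. The words $w$ and $w'$ differ, for otherwise $\ell_{t_1}$ and $\ell'_{t_1}$ would have the same quotient and remainder modulo $D$. The words agree on $t_2,\dots,t_{d-1}$. Since $\nu\ge\nu'$, some free block has $w_b=e_b=-w_b'$. Then $e_b\ell_b>e_b\ell_b'$, and Lemma~\ref{lem:count}(1) proves the claim.

The same lemma gives a point of $t_1$ with $s\le0\le s'$, since $\ell_{t_1}\le\ell'_{t_1}$ and $s'$ has a zero there. In each of $t_2,\dots,t_{d-1}$, the levels agree and both faces have a zero, so we can find a point with whichever pair of inequalities we need. These $d$ points show that $s\dom s'$.
\end{proof}

We now choose $\varphi$ to be a sum of labels, as in \cite{GS}. The cases that this misses are passed to a reserved group of zeros, as in Pikhurko's recursion \cite{Pikhurko}.

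\begin{proposition}\label{prop:quiet}
The quiet faces can be covered by $(1+O(d^{-1/8}))\,\cN/d+O_d(N^{d-2})$ threads.
\end{proposition}

\begin{proof}
Put $\kappa=\lceil d^{7/8}\rceil$ and $D=d-1-\kappa$. Let $b_1<\dots<b_d$ be the blocks of the zeros of a quiet face, and let $j_1$ be the bin of $b_1$. Give a block $b$ in bin $j$ the label
\[
\lambda(b)=|\{i:\ j_1<i\le j,\ i<J,\ W_i\ne W_{i+1}\}|.
\]
The function $\lambda$ depends only on $b_1$ and on the signs of the later blocks.

All but $O(V)$ of the zeros are crossing. The crossing zeros among those in $b_2,\dots,b_{D+1}$ have strictly increasing labels, since each brings a new sign change. Moreover, their labels are at most $D+O(V)$. Indeed, a sign change counted by such a label is either a defect or involves the bin of one of the first $D+1$ zeros. A crossing zero accounts for one change, and any other zero for at most two. It follows that $\lambda(b_2),\dots,\lambda(b_{D+1})$ miss at most $E$ residues modulo $D$, where $E=O(V)$ depends only on $d$.

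Apply Lemma~\ref{lem:memory} to every $T$, with $\varphi=\sum_{i=2}^D\lambda(t_i)$ and with the labels computed from $t_1$ and $w$. Taking $T=\{b_1,\dots,b_d\}-b_i$ for $2\le i\le D+1$, we see that our face is covered unless $\ell_{b_1}$ modulo $D$ lies in
\[
U=(\mathbb Z/D)\setminus\Bigl\{\sum_{j=2}^{D+1}\lambda(b_j)-\lambda(b_i):2\le i\le D+1\Bigr\}.
\]
This set has at most $E$ elements, and it is determined by $b_1,\dots,b_{D+1}$ and $w$.

For each choice of $b_1<\dots<b_{D+1}$ that leaves at least $\kappa$ later blocks, use Theorem~\ref{thm:turan} to choose a Tur\'an system of $(\kappa-1)$-sets of these later blocks. Let $T$ consist of $b_1,\dots,b_{D+1}$ together with a member of the system. There are at most $\frac4\kappa\binom\mu{d-1}$ such sets $T$ in all, and one of them is contained in $\{b_1,\dots,b_d\}$. Apply Lemma~\ref{lem:memory} to each of them $E$ times. In the $i$-th application, let $\varphi(w)$ be the $i$-th element of $U$, or $0$ if there is none. Now every quiet face is covered. The number of threads is at most
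\[
\Bigl(1+\frac{4E}\kappa\Bigr)\binom\mu{d-1}(2q)^{d-2}\Bigl(\frac{2q}D+\mu+1\Bigr)\le\Bigl(1+\frac{4E}\kappa\Bigr)\frac\cN D+O_d(N^{d-2}).
\]
Both $E/\kappa$ and $\kappa/d$ are $O(d^{-1/8})$.
\end{proof}

\subsection{Noisy faces}

Put $r=25$ and $p=d-1+2r$. Let $s^*$ be obtained from $s$ by sorting each block in decreasing order. By Lemma~\ref{lem:count}(1),
\begin{equation}\label{eq:sort}
s^*(u)\ge0\ge s'^*(u)\quad\Longrightarrow\quad s(v)\ge0\ge s'(v)\text{ for some }v\text{ in the block of }u.
\end{equation}

\begin{definition}
A \emph{frame} is an increasing sequence of $p$ half-blocks, lying in distinct blocks, together with a family of \emph{allowed} pairs in $[p]$. This family is one of three: all pairs $\{i,i+1\}$, all pairs $\{i,i+2\}$ with $i$ even, or all pairs $\{i,i+2\}$ with $i$ odd.

Let $u=(u_1,\dots,u_p)$ consist of one point from each of these half-blocks. A $d$-face $s$ belongs to $\cC(u)$ if it has a zero in a block after the frame, and the vector $y_i=(-1)^is^*(u_i)$ has the following form. Its support is a union of $r$ disjoint allowed pairs, and it is constant on each of these pairs.
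\end{definition}

\begin{lemma}\label{lem:frame}
The set $\cC(u)$ is a thread.
\end{lemma}

\begin{proof}
Let $R$ be the union of the blocks after the frame, and order $\cC(u)$ by $(-1)^d\sum_Rs$. Let $s\ge s'$. Scan the indices $i=1,\dots,p$, starting with $\theta=1$. Keep $i$ if $\theta y_i\ge0\ge\theta y_i'$. Otherwise skip $i$ and change the sign of $\theta$.

Each skip is caused by one of the $r$ pairs of $y$, when $\theta y_i<0$, or by one of the $r$ pairs of $y'$, when $\theta y'_i>0$. A pair that causes a skip at its first index cannot cause one at its second. Indeed, $\theta$ has changed sign at the first index. Any index between the two has the other parity, so $y$ and $y'$ both vanish there and it is kept. Hence there are at most $2r$ skips, and at least $d-1$ indices are kept.

If $i$ is the $j$-th kept index, then $\theta(-1)^i=(-1)^j$ at that step, so $(-1)^js^*(u_i)\ge0\ge(-1)^js'^*(u_i)$. By \eqref{eq:sort}, applied to $s,s'$ in the appropriate order, the first $d-1$ kept indices give $f_1,\dots,f_{d-1}$. Lemma~\ref{lem:count}(2) gives $f_d\in R$.
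\end{proof}

A face with many defects fits many frames, so a sparse sample of the frames is enough.

\begin{proposition}\label{prop:noisy}
The noisy faces can be covered by $O(d^{-2}\cN)$ threads.
\end{proposition}

\begin{proof}
We first choose few vectors $u$ for each frame, using Reed--Solomon parity checks. Identify each half-block with $\{0,\dots,q-1\}$, and take a prime $\pi$ with $q/2<\pi\le q$. Since $N$ is large, $\pi>p$. For some choice of the right-hand sides, the system
\[
\sum_{i=1}^pi^a u_i\equiv\gamma_a\pmod\pi\qquad(0\le a<2r)
\]
has at most $q^p/\pi^{2r}\le4^rq^{d-1}$ solutions. By the Vandermonde determinant, any values of any $d-1$ of the $u_i$ extend to a solution. The \emph{threads of the frame} are the sets $\cC(u)$ for these solutions.

The \emph{profile} of a regular face consists of the set of blocks containing its zeros and the word of all block signs. It determines the defects, and there are at most $4^\mu$ profiles. Fix the profile of a noisy face. It has $V$ pairwise disjoint defects that are either all of type (1), or all of type (2) and around zeros whose ranks have the same parity. Choose $r$ of these defects. In each of their $2r$ bins, choose a block whose sign equals the sign of the bin. There are at least
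\[
K=\binom Vr(\beta/2)^{2r}
\]
ways to do this.

Each choice gives a different frame, as follows. In each chosen block $b$, take the half on which $s^*$ is constantly $w_b$: the first half if $w_b=1$, and the second otherwise. In the block $b$ of each of the first $d-1$ zeros, take the half containing the zero of $s^*$: the second half if $w_b=1$, and the first otherwise. These halves depend only on the profile, and they all precede the block of the last zero. A defect of type (1) gives indices $\{i,i+1\}$ with opposite signs. A defect of type (2) gives indices $\{i,i+2\}$ with equal signs, where $i$ has the parity of the rank of the enclosed zero. So all $r$ pairs lie in one of the three families, which we declare allowed, and $y$ is constant on each pair.

For any face with this profile, the first $d-1$ zeros of $s^*$ prescribe $d-1$ of the $u_i$. Extending these values to a solution puts the face in a thread of the frame. Thus at least $K$ frames each cover all faces with the given profile.

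Let $\Phi\le3(2\mu)^p/p!$ be the number of frames. Choose $\lceil2\mu\Phi/K\rceil\le3\mu\Phi/K$ frames independently and uniformly at random. A given noisy profile is missed with probability at most $\mathrm{e}^{-2\mu}<4^{-\mu}$, so some choice misses none. Since $p!\ge(d-1)!\,d^{2r}$, the number of threads used is at most
\[
\frac{3\mu\Phi}K\,4^rq^{d-1}\le9\mu\,\frac{(8J/d)^{2r}}{\binom Vr}\,\cN=O\bigl(d^{17/4+r/2-3r/4}\,\cN\bigr)=O(d^{-2}\cN).\qedhere
\]
\end{proof}

\subsection{The final count}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
The lower bound is Proposition~\ref{prop:lower}. For bounded $k$, the upper bound follows from $\dim\Binc(n,k)\le\binom nk$ \cite[Corollary~6]{Pol} by enlarging $C$. For large $d$, Lemma~\ref{lem:irregular} and Propositions~\ref{prop:quiet} and~\ref{prop:noisy} give
\[
\thr_d(N)\le\bigl(1+O(d^{-1/8})\bigr)\frac{N^{d-1}}{d!}+O_d(N^{d-2}).
\]
The last term absorbs both the rounding of $N$ and its small values. Take $d=k-1$ and apply Proposition~\ref{prop:threads}. Since $\sum_{a<b}(b-a-1)^{k-2}=\frac{n^k}{k(k-1)}+O_k(n^{k-1})$, we obtain
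\[
\dim\Binc(n,k)\le\bigl(1+O(k^{-1/8})\bigr)\,\frac{k+1}{k-1}\cdot\frac{n^k}{(k+1)!}+O_k(n^{k-1}),
\]
which is the required bound.
\end{proof}

For $k=2$, Theorem~\ref{thm:rank} raises the lower coefficient for $B(n,2)$ from $1/6$ to $3/16$. The upper coefficient is at most $1/4$. To see this, apply \cite[Proposition~8]{Pol} with right coordinates for the pairs in the first half of $[n]$ and left coordinates for the pairs in the second half.

\begin{question}
Does $\dim\Binc(n,k)/n^k$ converge for each fixed $k\ge2$, and what is the limit for $k=2$?
\end{question}

{\bf AI disclosure.} This paper was written by an AI system. Its proofs have not been refereed or formally verified.

\end{document}
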